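\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}
\newtheorem{Assumption}{A}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof of improved regularity at zeros for equations in double-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Leit\~ao, Pimentel and Santos: a solution to a double-divergence equation with H\"older continuous coefficients is of class $\mathcal{C}^{1^-}$ at each of its zeros. We differentiate a mollification of the solution with respect to its radius and apply Gronwall's inequality. The argument starts from locally integrable solutions and uses no result from elliptic regularity theory. It yields the optimal linear decay, previously obtained by Choi, Dong, Kim and Kim. For coefficients in $W^{2,p}$, $p>d$, it also gives linear decay of the gradient at degenerate zeros.

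\medskip
\noindent\textbf{Keywords}: Double-divergence equations; zero level-sets; mollification.

\medskip
\noindent\textbf{MSC(2020)}: 35B65; 35J15.
\end{abstract}

\section{Introduction}

This note concerns the behavior, near their zeros, of weak solutions to
\begin{equation}\label{eq_main}
\partial^2_{x_ix_j}\left(a^{ij}(x)u(x)\right)=0\qquad\text{in}\quad B_1\subset\mathbb{R}^d,
\end{equation}
where the matrix $A=(a^{ij})_{i,j=1}^d$ is symmetric and uniformly elliptic. Our aim is to derive the improved regularity at such points directly from the weak formulation.

Equation \eqref{eq_main} is the stationary Fokker-Planck equation of the diffusion generated by $a^{ij}\partial^2_{x_ix_j}$; see the monograph \cite{BKRS}. In \cite{Sj}, Sj\"ogren proves that solutions are locally $\alpha$-H\"older continuous when the coefficients are. Continuity for coefficients of Dini mean oscillation is established in \cite{DK}, and pointwise asymptotics for rougher coefficients are studied in \cite{MM}. At a general point, solutions are no better than the coefficients. For instance, if $d=1$ and $\ell$ is affine, then $\ell/a$ solves $(au)''=0$; see \cite{BS}.

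In \cite{LPS}, Leit\~ao, Pimentel and Santos show that this obstruction disappears on
\[
S_0[u]:=\{x\in B_1: u(x)=0\}.
\]
For H\"older coefficients and $x_0\in S_0[u]$, their main theorem states that
\begin{equation}\label{eq_lps}
\sup_{B_r(x_0)}|u-u(x_0)|\le Cr^{\alpha^*}\qquad\text{for every }\alpha^*\in(0,1).
\end{equation}
Their proof follows the scheme of \cite{Caf}. It combines Sj\"ogren's H\"older estimate, a stability result, an approximation lemma obtained by compactness, estimates for constant coefficients, and an induction over scales.

In \cite{CDKK}, Choi, Dong, Kim and Kim prove that $u$ is differentiable at $x_0$, so the decay is in fact linear. They use weak type $(1,1)$ estimates for auxiliary Dirichlet problems, a Campanato iteration in $L^{1/2}$, and the theory in \cite{DK}. Their work also covers Dini mean oscillation, lower order terms and boundary points, which we do not address.

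We give a self-contained proof of the following form of \cite[Theorem 1]{LPS}. The assumptions are those of \cite{LPS}, and are listed in Section \ref{sec_assump}.

\begin{teo}\label{thm_1}
Assume A\ref{A1}--A\ref{A2}, and let $u\in L^1_{loc}(B_1)$ solve \eqref{eq_main} weakly. After modification on a null set, $u$ is continuous. If $x_0\in S_0[u]$ and $B_R(x_0)\Subset B_1$, then
\[
\sup_{B_r(x_0)}|u|\le C\,\frac rR\,\sup_{B_R(x_0)}|u|\qquad\text{for } 0<r\le R,
\]
where $C$ depends only on $d$, $\lambda$, $\Lambda$, $\alpha$ and $[A]_{\mathcal{C}^\alpha(B_R(x_0))}$.
\end{teo}

Since $r\le r^{\alpha^*}$, this gives \eqref{eq_lps} with one constant for all $\alpha^*$. The oscillation of $A$ is not required to be small.

The second result of \cite{LPS} deals with Sobolev coefficients and the set
\[
S_1[u]:=\{x\in B_1: u(x)=0\ \text{ and }\ Du(x)=0\}.
\]
It asserts \eqref{eq_lps} for $Du$ at the points of $S_1[u]$. Our argument gives this as well, again with exponent one. Related results for equations in divergence form appear in \cite{CDK}.

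\begin{teo}\label{thm_2}
Assume A\ref{A1} and A\ref{A3}, and let $u\in L^1_{loc}(B_1)$ solve \eqref{eq_main} weakly. After modification on a null set, $u\in\mathcal{C}^1(B_1)$. If $x_0\in S_1[u]$ and $B_R(x_0)\Subset B_1$, then
\[
\sup_{B_r(x_0)}|Du|\le C\,\frac rR\,\sup_{B_R(x_0)}|Du|\qquad\text{for } 0<r\le R,
\]
where $C$ depends only on $d$, $\lambda$, $\Lambda$, $p$ and $\|A\|_{\mathcal{C}^{1,1-d/p}(B_R(x_0))}$.
\end{teo}

Both proofs rest on one identity. The radial mollifications of a harmonic function do not depend on the radius. For a solution to \eqref{eq_main}, we mollify over the ellipsoids determined by a frozen matrix $A(z)$. The derivative in the radius is then an integral of $(A(z)-A)u$ against a smooth kernel. This error is proportional to $u$ itself. At a zero, the result is a linear integral inequality for $r^{-1}\sup_{B_r(x_0)}|u|$ with an integrable weight, and Gronwall's inequality ends the proof. We need no compactness argument, singular integral, auxiliary boundary value problem or sequence of approximating polynomials.

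The ingredients are classical. Differentiation in the radius is the usual route to the mean value property. Freezing the coefficients at the center of the kernel is the idea of E.~E.~Levi's parametrix, which \cite{Sj} applies to \eqref{eq_main}; our Proposition \ref{prop_cont} is a variant of that argument. The use of mollification to prove Schauder estimates is due to Trudinger \cite{Tr}. The contribution here is to combine them into a direct proof of the decay at zeros.

Section \ref{sec_prelim} contains the assumptions, the identity and the continuity of solutions. Theorem \ref{thm_1} is proved in Section \ref{sec_sol}, and Theorem \ref{thm_2} in Section \ref{sec_grad}.

\section{Assumptions and preliminary material}\label{sec_prelim}

We first state the hypotheses on $A$, and then construct the mollifiers.

\subsection{Main assumptions}\label{sec_assump}

\begin{Assumption}[Ellipticity]\label{A1}
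There are $0<\lambda\le\Lambda$ such that, for all $x\in B_1$, the matrix $A(x)$ is symmetric and $\lambda I\le A(x)\le\Lambda I$.
\end{Assumption}

\begin{Assumption}[H\"older coefficients]\label{A2}
$A\in\mathcal{C}^\alpha_{loc}(B_1)$ for some $\alpha\in(0,1)$.
\end{Assumption}

The last assumption is used only in Section \ref{sec_grad}.

\begin{Assumption}[Sobolev coefficients]\label{A3}
$A\in W^{2,p}_{loc}(B_1)$ for some $p\in(d,\infty)$.
\end{Assumption}

By Morrey's embedding, A\ref{A3} gives $A\in\mathcal{C}^{1,\alpha}_{loc}(B_1)$ with $\alpha=1-d/p$. In particular, it implies A\ref{A2}.

\subsection{Preliminary notions and results}

From now on, A\ref{A1}--A\ref{A2} hold and $u\in L^1_{loc}(B_1)$ is a weak solution to \eqref{eq_main}. With summation over repeated indices, this means
\begin{equation}\label{eq_weak}
\int a^{ij}(x)\,\partial^2_{x_ix_j}\phi(x)\,u(x)\dd x=0\qquad\text{for all }\phi\in\mathcal{C}^\infty_c(B_1).
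\end{equation}
Until the end of Section \ref{sec_sol}, constants $C$ depend only on $d$, $\lambda$, $\Lambda$, $\alpha$ and the $\mathcal{C}^\alpha$-seminorm of $A$ on the ball under consideration.

Fix $g\in\mathcal{C}^\infty(\mathbb{R})$ vanishing on $[1/(4\Lambda),\infty)$, with $\int_{\mathbb{R}^d}g'(|x|^2/2)\dd x=-1$. For $z\in B_1$, set
\[
\psi^z(x):=\frac{g\left(\tfrac12A(z)^{-1}x\cdot x\right)}{\sqrt{\det A(z)}},
\qquad
\eta^z(x):=-\frac{g'\left(\tfrac12A(z)^{-1}x\cdot x\right)}{\sqrt{\det A(z)}}.
\]
Both kernels vanish for $|x|^2\ge1/2$, and the substitution $x=A(z)^{1/2}\xi$ shows that $\int\eta^z=1$. They are smooth functions of the pair $(A(z),x)$, and $A(z)$ stays in a compact convex set of positive definite matrices. Hence the kernels and each of their $x$-derivatives are bounded, and Lipschitz in $A(z)$, with constants depending only on $d$, $\lambda$, $\Lambda$ and the order of the derivative.

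We write $\psi^z_{ij}:=\partial^2_{x_ix_j}\psi^z$. For a kernel $f$ and $t>0$, we put $f_t(x):=t^{-d}f(x/t)$.

\begin{Proposition}[Mean value identity]\label{prop_id}
If $z\in B_1$ and $B_t(y)\Subset B_1$, then
\begin{equation}\label{eq_id}
t\,\partial_t(u*\eta^z_t)(y)=\int\left(a^{ij}(z)-a^{ij}(x)\right)(\psi^z_{ij})_t(y-x)\,u(x)\dd x.
\end{equation}
\end{Proposition}

\begin{proof}
The chain rule gives $A(z)D\psi^z=-x\eta^z$. Therefore
\[
t\,\partial_t\eta^z_t=-\left(\dv(x\eta^z)\right)_t=a^{ij}(z)(\psi^z_{ij})_t.
\]
Convolve with $u$, and subtract \eqref{eq_weak} with $\phi(x)=t^2\psi^z_t(y-x)$.
\end{proof}

The equation enters the rest of the paper only through \eqref{eq_id}. We first freeze the coefficients at the center of the kernel, and define
\[
w_t(y):=(u*\eta^y_t)(y)\qquad\text{for }y\in B_{1-t}.
\]
Each $w_t$ is continuous, and $w_t(y)\to u(y)$ as $t\to0$ at every Lebesgue point of $u$.

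\begin{Proposition}[Continuity]\label{prop_cont}
After modification on a null set, $u$ is continuous in $B_1$. Moreover, whenever $B_r(y)\Subset B_1$,
\begin{equation}\label{eq_uw}
|u(y)-w_r(y)|\le Cr^\alpha\|u\|_{L^\infty(B_r(y))}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $y$ be a Lebesgue point. Take $z=y$ in \eqref{eq_id}, divide by $t$, and integrate over $0<t<r$:
\begin{equation}\label{eq_riesz}
\begin{aligned}
|u(y)-w_r(y)|&\le C\int_0^r t^{\alpha-d-1}\int_{B_t(y)}|u(x)|\dd x\dd t\\
&\le C\int_{B_r(y)}|x-y|^{\alpha-d}|u(x)|\dd x.
\end{aligned}
\end{equation}
This gives \eqref{eq_uw} at Lebesgue points, and thus at all points once $u$ is known to be continuous.

To prove continuity, fix an integer $N>d/\alpha$, so that $|x|^{\alpha-d}\in L^{N/(N-1)}(B_1)$. Given $\sigma<1$, use \eqref{eq_riesz} on $B_\sigma$ with $r=(1-\sigma)/2$; the function $w_r$ is bounded there. By Young's convolution inequality, if $u\in L^q_{loc}(B_1)$ and $1\le q\le N$, then $u\in L^{\tilde q}_{loc}(B_1)$ with $1/\tilde q=1/q-1/N$. Starting from $q=1$, we reach $u\in L^\infty_{loc}(B_1)$ in $N$ steps. Now \eqref{eq_uw} shows that the continuous functions $w_r$ converge to $u$ in $L^\infty_{loc}(B_1)$ as $r\to0$. So $u$ has a continuous version.
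\end{proof}

We work with this version in what follows.

\section{Improved regularity at zeros}\label{sec_sol}

In this section we prove Theorem \ref{thm_1}. Fix a ball $B_R(x_0)\Subset B_1$; for the moment, $x_0$ need not be a zero of $u$. We now freeze the coefficients at $x_0$, and set
\[
v_t:=u*\eta^{x_0}_t,\qquad M(s):=\sup_{B_s(x_0)}|u|.
\]
The functions $v_t$ are smooth, and $v_r$ approximates $u$ on $B_r(x_0)$.

\begin{Proposition}[Approximation]\label{prop_approx}
For $0<r\le R/2$ and $k=1,2$,
\begin{align}
\sup_{B_r(x_0)}|u-v_r|&\le Cr^\alpha M(2r),\label{eq_uv}\\
\sup_{B_r(x_0)}|D^kv_r|&\le C\left(\frac{M(R)}{R^k}+\int_r^Rs^{\alpha-k-1}M(s)\dd s\right).\label{eq_dv}
\end{align}
\end{Proposition}

\begin{proof}
Let $y\in B_r(x_0)$. Since $|\eta^y-\eta^{x_0}|\le C|A(y)-A(x_0)|\le Cr^\alpha$, we have $|w_r(y)-v_r(y)|\le Cr^\alpha M(2r)$. Together with \eqref{eq_uw}, this is \eqref{eq_uv}.

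For $r\le t\le R/2$, take $z=x_0$ in \eqref{eq_id} and differentiate $k$ times in $y$. The derivatives fall only on the kernel. On $B_t(y)\subset B_{2t}(x_0)$ we have $|A(x_0)-A|\,|u|\le Ct^\alpha M(2t)$. Hence
\begin{equation}\label{eq_dtv}
|\partial_tD^kv_t(y)|\le Ct^{\alpha-k-1}M(2t).
\end{equation}
The definition of $v_t$ gives $|D^kv_{R/2}(y)|\le CR^{-k}M(R)$. Integrating \eqref{eq_dtv} from $r$ to $R/2$ and putting $s=2t$, we obtain \eqref{eq_dv}.
\end{proof}

\begin{Proposition}[Oscillation estimate]\label{prop_osc}
For $0<r\le R$,
\begin{equation}\label{eq_osc}
\sup_{B_r(x_0)}|u-u(x_0)|\le Cr\left(\frac{M(R)}{R}+\int_r^Rs^{\alpha-2}M(s)\dd s\right).
\end{equation}
\end{Proposition}

\begin{proof}
If $r\ge R/4$, the left-hand side is at most $2M(R)\le 8rM(R)/R$. If $r<R/4$, it is at most
\[
2\sup_{B_r(x_0)}|u-v_r|+r\sup_{B_r(x_0)}|Dv_r|.
\]
Apply Proposition \ref{prop_approx} with $k=1$, and note that $r^\alpha M(2r)\le 8r\int_{2r}^{4r}s^{\alpha-2}M(s)\dd s$ because $M$ is nondecreasing.
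\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_1}]
Continuity was shown in Proposition \ref{prop_cont}. If $u(x_0)=0$, the left-hand side of \eqref{eq_osc} equals $M(r)$. So the continuous function $m(r):=M(r)/r$ satisfies
\begin{equation}\label{eq_gronwall}
m(r)\le Cm(R)+C\int_r^Rs^{\alpha-1}m(s)\dd s\qquad\text{for }0<r\le R.
\end{equation}
We finish with Gronwall's argument. Call the right-hand side $F(r)$. Then $F'(r)\ge-Cr^{\alpha-1}F(r)$, so $F(r)e^{Cr^\alpha/\alpha}$ is nondecreasing. Since $R<1$,
\[
m(r)\le F(r)\le F(R)e^{CR^\alpha/\alpha}\le Ce^{C/\alpha}\,m(R).\qedhere
\]
\end{proof}

The same estimates recover the pointwise $\mathcal{C}^{1,\alpha}$ expansion found in \cite{CDKK}.

\begin{Remark}
Let $u(x_0)=0$, so that $M(s)=O(s)$. By \eqref{eq_dtv} with $y=x_0$ and $k=1$, there is $b\in\mathbb{R}^d$ such that $Dv_r(x_0)=b+O(r^\alpha)$ as $r\to0$. On $B_r(x_0)$, Proposition \ref{prop_approx} gives $u-v_r=O(r^{1+\alpha})$ and $D^2v_r=O(r^{\alpha-1})$. Taylor's formula for $v_r$ then yields
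\[
\sup_{y\in B_r(x_0)}|u(y)-b\cdot(y-x_0)|=O(r^{1+\alpha}).
\]
The example $d=1$, $a(x)=1+|x|^\alpha$, $u(x)=x/a(x)$ shows that this exponent and the one in Theorem \ref{thm_1} are optimal.
\end{Remark}

\section{Improved regularity of the gradient}\label{sec_grad}

To prove Theorem \ref{thm_2}, we repeat the argument with one more derivative. Throughout this section A\ref{A3} holds and $\alpha=1-d/p$. Constants may now depend on the $\mathcal{C}^{1,\alpha}$-norm of $A$ on the ball under consideration. The kernels $\eta^z$ and $\psi^z_{ij}$ are of class $\mathcal{C}^1$ in $z$, with $z$-gradients bounded by $C$. In particular, $w_t$ is of class $\mathcal{C}^1$.

\begin{Proposition}[Continuity of the gradient]\label{prop_c1}
Whenever $B_t(y)\Subset B_1$,
\begin{equation}\label{eq_dtw}
t\,|\partial_tDw_t(y)|\le C\sup_{B_t(y)}|u-u(y)|+Ct^\alpha|u(y)|.
\end{equation}
Moreover, $u\in\mathcal{C}^1(B_1)$ and $Dw_t\to Du$ locally uniformly as $t\to0$. For $0<\sigma<\tau<1$ we have $\sup_{B_\sigma}|Du|\le C'\sup_{B_\tau}|u|$, where $C'$ depends also on $\tau-\sigma$.
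\end{Proposition}

\begin{proof}
By \eqref{eq_id}, we have $t\,\partial_tw_t(y)=\int K(t,y,x)u(x)\dd x$, where
\[
K(t,y,x):=\left(a^{ij}(y)-a^{ij}(x)\right)(\psi^y_{ij})_t(y-x).
\]
This kernel is supported in $|x-y|<t$. There, the first factor is bounded by $Ct$ and its $y$-gradient by $C$. The second factor is bounded by $Ct^{-d}$ and its $y$-gradient by $Ct^{-d-1}$. Thus $|D_yK|\le Ct^{-d}$. As $D_yK$ is continuous, we may differentiate under the integral sign. The substitution $x=y-t\xi$ gives
\[
\left|\int D_yK\dd x\right|=\left|D_y\int_{B_1}\left(a^{ij}(y)-a^{ij}(y-t\xi)\right)\psi^y_{ij}(\xi)\dd\xi\right|\le Ct^\alpha+Ct\le Ct^\alpha.
\]
Writing $u(x)=(u(x)-u(y))+u(y)$ in $\int D_yK(t,y,x)\,u(x)\dd x$, we get \eqref{eq_dtw}.

Next, let $y\in B_\sigma$ and $0<t\le\delta:=\tau-\sigma$. Proposition \ref{prop_osc}, applied in $B_\delta(y)$ with $M\le\sup_{B_\tau}|u|$, gives $\sup_{B_t(y)}|u-u(y)|\le C't^\alpha\sup_{B_\tau}|u|$. By \eqref{eq_dtw},
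\[
|\partial_tDw_t(y)|\le C't^{\alpha-1}\sup_{B_\tau}|u|.
\]
This bound is integrable at $t=0$, so $Dw_t$ converges uniformly on $B_\sigma$. Since $w_t\to u$, it follows that $u\in\mathcal{C}^1(B_\sigma)$ and that the limit is $Du$. Finally, $|Dw_\delta(y)|\le C'\sup_{B_\tau}|u|$ by the definition of $w_\delta$, and integration over $0<t<\delta$ gives the bound for $Du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_2}]
We keep the notation of Section \ref{sec_sol} and put $G(s):=\sup_{B_s(x_0)}|Du|$. Since $u(x_0)=0$, we have $M(s)\le sG(s)$.

Let $0<r\le R/2$ and $y\in B_r(x_0)$. For $t\le r$, the right-hand side of \eqref{eq_dtw} is at most $C(t+t^\alpha r)G(R)$. Dividing by $t$ and integrating over $0<t<r$, we find
\[
|Du(y)-Dw_r(y)|\le CrG(R).
\]
Next, consider
\[
w_r(y)-v_r(y)=\int(\eta^y-\eta^{x_0})_r(y-x)\,u(x)\dd x.
\]
The $y$-gradient of this kernel is bounded by $Cr^{-d}+Cr^{-d-1}|A(y)-A(x_0)|\le Cr^{-d}$. Therefore
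\[
|Dw_r(y)-Dv_r(y)|\le CM(2r)\le CrG(R).
\]
Now use $Du(x_0)=0$, these two estimates, and \eqref{eq_dv} with $k=2$:
\begin{align*}
G(r)&\le2\sup_{B_r(x_0)}|Du-Dv_r|+r\sup_{B_r(x_0)}|D^2v_r|\\
&\le Cr\left(\frac{G(R)}{R}+\int_r^Rs^{\alpha-2}G(s)\dd s\right).
\end{align*}
For $R/2<r\le R$ the final bound holds because $G(r)\le G(R)$. Hence $m(r):=G(r)/r$ satisfies \eqref{eq_gronwall}, and Gronwall's argument gives $m(r)\le Cm(R)$ as before.
\end{proof}

\end{document}
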